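\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\numberwithin{equation}{section}
\usepackage[bookmarks=false]{hyperref}

\title[Weak exactness of amalgamated free products]{A Short Proof of Weak Exactness for Amalgamated Free Products of Von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{abstract}
We give a short proof of Toyosawa's theorem that weak exactness of von Neumann algebras is stable under amalgamated free products. Working directly from Kirchberg's definition, we approximate a given representation by compressions of representations induced from the free factors. The isometries used for the compressions come from the contraction mapping principle.
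\end{abstract}

\maketitle

\section{Introduction}

Weak exactness is Kirchberg's von Neumann algebraic counterpart of exactness \cite{Kir95}. Ozawa \cite{Oza07} proved that it detects the exactness of a discrete group from the group von Neumann algebra, and it underlies the theory of biexact von Neumann algebras developed by Ding and Peterson \cite{DP23}.

For C$^{*}$-algebras, Dykema \cite{Dyk04} proved that exactness passes to reduced amalgamated free products. Other proofs use Pimsner algebras (\cite{DS01}, \cite[Section 4.8]{BO08}, \cite{Has19}) or Khintchine inequalities \cite{RX06}. Two difficulties arise for a von Neumann algebra $M$. These proofs use operators outside $M$, and a normal representation of $M$ may lose its normality when it is dilated to accommodate them. Moreover, they give norm estimates on the algebraic free product, which is only ultraweakly dense in $M$.

Isono \cite{Iso13} showed how to deduce weak exactness from a condition on a dense C$^{*}$-subalgebra, and treated some free products. Ding and Peterson \cite{DP23} characterized weak exactness by nuclearity in Magajna's $M$-topology and settled the case of free products over the scalars. The general result is due to Toyosawa.

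\begin{thm}[{\cite[Theorem 1.1]{Toy24}}] \label{thm: main}
Let $B$ be a von Neumann algebra with a faithful normal state $\varphi$. For $i$ in an arbitrary set $I$, let $M_{i}\supset B$ be a $\sigma$-finite von Neumann algebra with a faithful normal conditional expectation $E_{i}\colon M_{i}\to B$. If every $M_{i}$ is weakly exact, then so is $\overline{*}_{B}(M_{i},E_{i})_{i\in I}$.
\end{thm}

The proof in \cite{Toy24} combines the Ding--Peterson characterization, normal biduals, the gauge-invariant uniqueness theorem, a completely positive embedding of the reduced free product into a Toeplitz--Pimsner algebra, and Isono's passage from a dense subalgebra to $M$. The later work of Toyosawa and Yang \cite{TY25}, on nuclear embeddings of amalgamated free products, also uses the $M$-topology and Toeplitz--Pimsner algebras.

The proof given here uses none of these tools. Apart from the basic properties of amalgamated free products, it needs the theorems of Arveson and Stinespring and Banach's fixed point theorem. Given a representation $\pi$ as in the definition of weak exactness, we apply the hypothesis once to each of two factors $M_{1},M_{2}$ and induce up to $M$. For $0<r<1$ we then find an isometry that compresses the induced representation to $\pi\circ T_{r}$, where $T_{r}$ multiplies a reduced word with $\ell$ letters from $M_{2}$ by $r^{2\ell}$. This is an identity between normal maps, so it holds on all of $M$, and letting $r\to1$ finishes the proof.

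The closest earlier work is that of Hasegawa \cite{Has19}. The projections and induced modules of Section \ref{sec: induced} are those of his noncommutative Bass--Serre tree, which he analyzes by identifying the algebra they generate with a Cuntz--Pimsner algebra. Our isometries are modelled on the vectors $(1-r^{2})^{1/2}\sum_{k}r^{k}\delta_{v_{k}}$ along a geodesic ray $(v_{k})$ in a tree. Their inner products give Haagerup's positive definite kernel $r^{d(v,v')}$; see \cite{Haa79} and \cite{Oza08}. Popescu's Poisson transform \cite{Pop99} is a similar dilation for row contractions. The maps $T_{r}$ are well-known free products of completely positive maps \cite{BD01,RX06}, although we obtain them along the way. What we add is the fixed point construction of the dilation (Lemmas \ref{lem: isometries} and \ref{lem: words}) on subspaces where normality is automatic (Lemma \ref{lem: factors}).

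\section{Preliminaries}

We write $\odot$ for the algebraic and $\otimes$ for the minimal tensor product. Inclusions and representations are unital, and we omit the name of a representation when the Hilbert space determines it. An operator between two representation spaces of an algebra $A$ is called \emph{$A$-linear} if it intertwines the two actions.

We will use the following standard fact twice. If $\rho$ is a representation of a C$^{*}$-algebra, $U$ is an isometry, and $\sigma=U^{*}\rho(\cdot)U$ is multiplicative on a C$^{*}$-subalgebra $A$, then $U$ is $A$-linear. Indeed, $z=\rho(a)U-U\sigma(a)$ satisfies $z^{*}z=\sigma(a^{*}a)-\sigma(a)^{*}\sigma(a)=0$ for $a\in A$.

\subsection{Amalgamated free product} \label{sec: afp}

Let $B$, $\varphi$ and $(M_{i},E_{i})_{i\in I}$ be as in Theorem \ref{thm: main}, and put $M_{i}^{o}=\ker E_{i}$. A \emph{reduced word} is a product $a_{1}\cdots a_{n}$ with $n\geqslant1$, $a_{k}\in M_{i_{k}}^{o}$ and $i_{k}\neq i_{k+1}$. The amalgamated free product $M=\overline{*}_{B}(M_{i},E_{i})_{i\in I}$ is generated by the $M_{i}$, and has a faithful normal conditional expectation $E\colon M\to B$ that extends each $E_{i}$ and vanishes on reduced words. The span $M_{\alg}$ of $B$ and the reduced words is an ultraweakly dense $*$-subalgebra. We put $\widetilde{\varphi}=\varphi\circ E$ and let $\Omega$ be the cyclic and separating vector of $L^{2}M=L^{2}(M,\widetilde{\varphi})$.

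For $\emptyset\neq S\subset I$, let $M_{S}$ be the von Neumann algebra generated by the $M_{i}$ with $i\in S$. We recall two standard facts (see \cite{VDN92}, \cite{Ued99} and \cite{Tak72}). First, $M_{S}$ is the amalgamated free product of these factors, and $M_{S\cup\{i\}}=M_{S}\,\overline{*}_{B}\,M_{i}$ for $i\notin S$. Second, there is a normal $\widetilde{\varphi}$-preserving conditional expectation $F_{S}\colon M\to M_{S}$, and it vanishes on every reduced word having a letter whose index is outside $S$. We write $F_{i}=F_{\{i\}}$.

\subsection{Weak exactness}

A von Neumann algebra $M$ is \emph{weakly exact} (\cite{Kir95}, \cite[Section 14.1]{BO08}) if the following holds. Whenever $C$ is a unital C$^{*}$-algebra, $J\subset C$ is a proper closed two-sided ideal, and $\pi$ is a representation of $M\otimes C$ that is normal on $M$ and vanishes on $M\otimes J$, we have
\begin{equation} \label{eqn: goal}
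\|\pi(y)\|\leqslant\|\dot{y}\|_{M\otimes(C/J)},\qquad y\in M\odot C.
\end{equation}
Here $\dot{y}$ is the image of $y$ in $M\odot(C/J)$. In other words, $\pi$ factors through $M\otimes(C/J)$. The next lemma allows us to check \eqref{eqn: goal} by approximation.

\begin{lem} \label{lem: approx}
Let $M$ be as in Section \ref{sec: afp}, and let $\pi$ be a representation of $M\otimes C$ that is normal on $M$. Let $(T_{\alpha})$ be a net of $\widetilde{\varphi}$-preserving u.c.p.\ (unital completely positive) maps on $M$ with $\|T_{\alpha}(x)-x\|\to0$ for $x\in M_{\alg}$. Then
\[\|\pi(y)\|\leqslant\sup_{\alpha}\|\pi((T_{\alpha}\otimes\id)(y))\|,\qquad y\in M\odot C.\]
\end{lem}

\begin{proof}
The Schwarz inequality gives $\|T_{\alpha}(x)\Omega\|\leqslant\|x\Omega\|$. As $M_{\alg}\Omega$ is dense in $L^{2}M$, we get $T_{\alpha}(x)\Omega\to x\Omega$ for every $x\in M$. The net $(T_{\alpha}(x))$ is bounded and $\Omega$ is separating, so $T_{\alpha}(x)\to x$ ultrastrongly. Hence $\pi((T_{\alpha}\otimes\id)(y))\to\pi(y)$ strongly.
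\end{proof}

\subsection{Induced representations} \label{sec: induced}

Let $M=M_{1}\,\overline{*}_{B}\,M_{2}$. Whenever there are two factors, we use the convention that $\{i,j\}=\{1,2\}$.

A \emph{ping-pong pair} on a representation space of $M$ is a pair of projections $P_{1},P_{2}$ with sum $1$ that commute with $B$ and satisfy
\begin{equation} \label{eqn: ping-pong}
P_{j}aP_{j}=E(a)P_{j},\qquad a\in M_{i}.
\end{equation}
Condition \eqref{eqn: ping-pong} says that $M_{i}^{o}$ maps the range of $P_{j}$ into the range of $P_{i}$. It implies that $P_{j}a=P_{j}aP_{i}$ for $a\in M_{i}^{o}$.

There is such a pair on $L^{2}M$. The range of $P_{1}$ is the closed span of the vectors $w\Omega$, where $w$ is a reduced word beginning in $M_{1}^{o}$. The range of $P_{2}$ is the closed span of $B\Omega$ and the vectors $w\Omega$ with $w$ beginning in $M_{2}^{o}$. The same construction works for induced representations.

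\begin{lem} \label{lem: induced}
Let $Q$ be a unital C$^{*}$-algebra. For $k=1,2$, let $\sigma_{k}\colon M_{k}\otimes Q\to\BB(\cK_{k})$ be a representation that is normal on $M_{k}$. Then there are a representation $\rho\colon M\otimes Q\to\BB(\cL)$ that is normal on $M$, a ping-pong pair $R_{1},R_{2}$ on $\cL$ that commutes with $Q$, and $(M_{k}\otimes Q)$-linear isometries $U_{k}\colon\cK_{k}\to\cL$ with $R_{k}U_{k}=U_{k}$.
\end{lem}

\begin{proof}
Let $(\rho_{k},\cL_{k},U_{k})$ be the minimal Stinespring dilation of $\sigma_{k}\circ(F_{k}\otimes\id)$, and put $\rho=\rho_{1}\oplus\rho_{2}$ on $\cL=\cL_{1}\oplus\cL_{2}$. The isometry $U_{k}$ is $(M_{k}\otimes Q)$-linear, so $MU_{k}\cK_{k}$ is total in $\cL_{k}$. The formula
\[\langle xvU_{k}\xi,wU_{k}\eta\rangle=\langle\sigma_{k}(F_{k}(w^{*}xv))\xi,\eta\rangle,\qquad x,v,w\in M,\]
shows that $\rho$ is normal on $M$.

Let $W_{k}$ consist of $1$ and the reduced words that do not end in $M_{k}^{o}$. Since $W_{k}M_{k}$ spans $M_{\alg}$, the set $W_{k}U_{k}\cK_{k}$ is total in $\cL_{k}$. Say that a word in $W_{k}$ has type $i$ if it begins in $M_{i}^{o}$, and give $1\in W_{k}$ the type $k$. Let $R_{i}$ be the projection onto the closed span of the spaces $wU_{k}\cK_{k}$, where $k=1,2$ and $w\in W_{k}$ has type $i$. This span contains $U_{i}\cK_{i}$ and is invariant under $B$ and $Q$.

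If $v,w\in W_{k}$ have different types, then $w^{*}v$ is a reduced word with a letter outside $M_{k}$, so $F_{k}(w^{*}v)=0$. Thus $R_{1}R_{2}=0$ and $R_{1}+R_{2}=1$. Finally, if $a\in M_{i}^{o}$ and $w\in W_{k}$ has type $j$, then $aw$ lies in $W_{k}$ and has type $i$. This gives \eqref{eqn: ping-pong}.
\end{proof}

\section{Weak exactness of amalgamated free product}

Let $M=M_{1}\,\overline{*}_{B}\,M_{2}$ with $M_{1}$ and $M_{2}$ weakly exact. Fix $J\subset C$ and a representation $\pi\colon M\otimes C\to\BB(\cH)$ that is normal on $M$ and vanishes on $M\otimes J$. Our goal is \eqref{eqn: goal}. We may assume that $\pi$ is faithful on $M$, by adding to it the tensor product of $L^{2}M$ with a nonzero representation of $C/J$.

Extend $\pi$ to a u.c.p.\ map on $\BB(L^{2}M)\otimes C$ by Arveson's theorem, and take a Stinespring dilation. We obtain a representation of $\BB(L^{2}M)\otimes C$ on a Hilbert space $\widetilde{\cH}\supset\cH$, in which $M\otimes C$ leaves $\cH$ invariant and acts on it by $\pi$. The ping-pong pair of $L^{2}M$ becomes a ping-pong pair $P_{1},P_{2}$ on $\widetilde{\cH}$ that commutes with $C$.

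The action of $M$ on $\widetilde{\cH}$ need not be normal, and we will only use the subspaces
\[\cH_{i}=\overline{P_{i}\cH},\qquad \cK_{i}=\overline{\spn}\,(\cH\cup M_{i}\cH_{j}).\]
The space $\cH_{i}$ is invariant under $B$ and $C$. The space $\cK_{i}$ is invariant under $M_{i}$ and $C$. It contains $\cH$ and $\cH_{j}$, and therefore also $\cH_{i}$. By \eqref{eqn: ping-pong}, $P_{j}\cK_{i}=\cH_{j}$.

\begin{lem} \label{lem: factors}
The representation of $M_{i}\otimes C$ on $\cK_{i}$ is normal on $M_{i}$ and factors through $M_{i}\otimes(C/J)$.
\end{lem}

\begin{proof}
For $\xi\in\cH$, the vector functionals of $\xi$ and $P_{j}\xi$ are normal on $M_{i}$, the second because
\[\langle aP_{j}\xi,P_{j}\xi\rangle=\langle\pi(E(a))\xi,P_{j}\xi\rangle,\qquad a\in M_{i}.\]
These vectors generate $\cK_{i}$ under $M_{i}$, so $M_{i}$ acts normally on $\cK_{i}$. The ideal $J$ annihilates $\cH$ and commutes with $\BB(L^{2}M)$, so it annihilates $\cK_{i}$. Now use the weak exactness of $M_{i}$.
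\end{proof}

Apply Lemma \ref{lem: induced} to these two representations, with $Q=C/J$. We get $\rho\colon M\otimes(C/J)\to\BB(\cL)$ together with $R_{i}$ and $U_{i}$, and we let $C$ act on $\cL$ through $C/J$. Fix $0<r<1$.

\begin{lem} \label{lem: isometries}
There are $(M_{i}\otimes C)$-linear isometries $V_{i}\colon\cK_{i}\to\cL$, $i=1,2$, such that
\begin{equation} \label{eqn: key}
R_{j}V_{i}\zeta=rV_{j}P_{j}\zeta,\qquad\zeta\in\cK_{i}.
\end{equation}
\end{lem}

\begin{proof}
Let $e_{i}$ be the projection of $\cK_{i}$ onto $\overline{\spn}\,M_{i}\cH_{j}$. It commutes with $M_{i}$ and $C$. Given a bounded $(B\otimes C)$-linear map $X\colon\cH_{j}\to R_{j}\cL$, define $X'\colon\cK_{i}\to\cL$ to be zero on $\ker e_{i}$ and to satisfy
\[X'\Big(\sum_{k=1}^{n}a_{k}\eta_{k}\Big)=\sum_{k=1}^{n}a_{k}X\eta_{k},\qquad a_{k}\in M_{i},\ \eta_{k}\in\cH_{j}.\]
To see that this makes sense, let $g\in\mathbb{M}_{n}(B)$ be the square root of the positive matrix $[E(a_{k}^{*}a_{l})]_{k,l}$, and let $\eta=(\eta_{k})_{k}$. Applying \eqref{eqn: ping-pong} to $P_{j}$ and to $R_{j}$, we find
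\[\Big\|\sum_{k}a_{k}\eta_{k}\Big\|=\|g\eta\|,\qquad\Big\|\sum_{k}a_{k}X\eta_{k}\Big\|=\|X^{\oplus n}g\eta\|.\]
Thus $X'$ is well defined and $(M_{i}\otimes C)$-linear, $\|X'\|\leqslant\|X\|$, and $X'^{*}X'=e_{i}$ if $X$ is an isometry. We also have
\[U_{i}^{*}X'=0,\qquad R_{j}X'=XP_{j}\quad\text{on }\cK_{i}.\]
Indeed, for $a\in M_{i}$ and $\zeta\in\cH_{j}$ we have $U_{i}^{*}aX\zeta=aU_{i}^{*}R_{j}X\zeta=0$ and $R_{j}aX\zeta=E(a)X\zeta=XP_{j}a\zeta$. On $\ker e_{i}$, both $X'$ and $P_{j}$ vanish, the latter because $P_{j}\cK_{i}=\cH_{j}\subset e_{i}\cK_{i}$.

Let $\cX_{j}$ be the set of $(B\otimes C)$-linear isometries $\cH_{j}\to R_{j}\cL$. It is complete in the operator norm, and it contains $U_{j}|_{\cH_{j}}$. For $X\in\cX_{j}$, put
\[\widehat{X}=rX'+U_{i}(1-r^{2}e_{i})^{1/2}.\]
The two summands have orthogonal ranges, so $\widehat{X}\colon\cK_{i}\to\cL$ is an $(M_{i}\otimes C)$-linear isometry. It satisfies $R_{j}\widehat{X}=rXP_{j}$, and in particular $\widehat{X}|_{\cH_{i}}\in\cX_{i}$. Moreover, $\|\widehat{X}-\widehat{Y}\|\leqslant r\|X-Y\|$ for $X,Y\in\cX_{j}$. Therefore
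\[(X_{1},X_{2})\mapsto\big(\widehat{X}_{2}|_{\cH_{1}},\widehat{X}_{1}|_{\cH_{2}}\big)\]
is a strict contraction of $\cX_{1}\times\cX_{2}$ with the maximum metric. Let $(X_{1},X_{2})$ be its fixed point and put $V_{i}=\widehat{X}_{j}$. Then $V_{j}|_{\cH_{j}}=X_{j}$, which gives \eqref{eqn: key}.
\end{proof}

Relation \eqref{eqn: key} is all we need in order to compress reduced words.

\begin{lem} \label{lem: words}
Let $n\geqslant0$, let $i_{0},\dots,i_{n+1}$ alternate between $1$ and $2$, and let $w=a_{1}\cdots a_{n}$ with $a_{k}\in M_{i_{k}}^{o}$ (so $w=1$ if $n=0$). For $\xi\in\cH$, the vector $\theta=wV_{i_{n+1}}\xi$ satisfies
\[R_{i_{0}}\theta=r^{n+1}V_{i_{0}}P_{i_{0}}w\xi\qquad\text{and}\qquad V_{i_{0}}^{*}\theta=r^{n+1}w\xi.\]
\end{lem}

\begin{proof}
We use induction on $n$, and write $i=i_{0}$, $j=i_{1}$. We first show that
\begin{equation} \label{eqn: step}
R_{i}\theta=r^{n+1}V_{i}P_{i}w\xi,\qquad V_{j}^{*}\theta=r^{n}w\xi.
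\end{equation}
If $n=0$, then $\theta=V_{j}\xi$, and these follow from \eqref{eqn: key} and $V_{j}^{*}V_{j}=1$. If $n\geqslant1$, write $w=aw'$ with $a\in M_{j}^{o}$, and put $\theta'=w'V_{i_{n+1}}\xi$. The induction hypothesis gives $V_{j}^{*}\theta=aV_{j}^{*}\theta'=r^{n}w\xi$. Together with \eqref{eqn: ping-pong} and \eqref{eqn: key}, it also gives
\[R_{i}\theta=R_{i}aR_{j}\theta'=r^{n}R_{i}V_{j}aP_{j}w'\xi=r^{n+1}V_{i}P_{i}aP_{j}w'\xi=r^{n+1}V_{i}P_{i}w\xi.\]
This proves \eqref{eqn: step}, and with it the first assertion. For the second, let $\zeta\in\cK_{i}$. By \eqref{eqn: key} and \eqref{eqn: step},
\begin{align*}
\langle\theta,V_{i}\zeta\rangle&=\langle R_{i}\theta,V_{i}\zeta\rangle+\langle\theta,R_{j}V_{i}\zeta\rangle\\
&=r^{n+1}\langle P_{i}w\xi,\zeta\rangle+r\langle V_{j}^{*}\theta,P_{j}\zeta\rangle=r^{n+1}\langle w\xi,\zeta\rangle.
\end{align*}
Since $w\xi\in\cH\subset\cK_{i}$, we conclude that $V_{i}^{*}\theta=r^{n+1}w\xi$.
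\end{proof}

\begin{thm} \label{thm: two factors}
If $M_{1}$ and $M_{2}$ are weakly exact, then so is $M=M_{1}\,\overline{*}_{B}\,M_{2}$.
\end{thm}

\begin{proof}
With the notation above, let $V=V_{1}|_{\cH}$. This is an $(M_{1}\otimes C)$-linear isometry from $\cH$ to $\cL$. We claim that
\begin{equation} \label{eqn: multiplier}
V^{*}\rho(w)V=r^{2\ell(w)}\pi(w)
\end{equation}
whenever $w\in B$ or $w$ is a reduced word, where $\ell(w)$ is the number of letters of $w$ from $M_{2}^{o}$. For $w\in M_{1}$ this follows from $M_{1}$-linearity. Otherwise, $M_{1}$-linearity lets us remove any first or last letter lying in $M_{1}^{o}$. The word that remains has length $n=2\ell(w)-1$, and Lemma \ref{lem: words} applies with $i_{0}=i_{n+1}=1$.

By \eqref{eqn: multiplier}, the normal u.c.p.\ map $x\mapsto V^{*}\rho(x)V$ sends $M_{\alg}$, and hence $M$, into the von Neumann algebra $\pi(M)$. As $\pi$ is faithful on $M$, this map equals $\pi\circ T_{r}$ for a normal u.c.p.\ map $T_{r}\colon M\to M$. We have $T_{r}(w)=r^{2\ell(w)}w$ for $w$ as above. Therefore $\widetilde{\varphi}\circ T_{r}=\widetilde{\varphi}$, and $\|T_{r}(x)-x\|\to0$ as $r\to1$ for $x\in M_{\alg}$. Since $V$ is $C$-linear, every $y\in M\odot C$ satisfies
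\[\|\pi((T_{r}\otimes\id)(y))\|=\|V^{*}\rho(\dot{y})V\|\leqslant\|\dot{y}\|_{M\otimes(C/J)}.\]
Lemma \ref{lem: approx} now gives \eqref{eqn: goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $M=\overline{*}_{B}(M_{i},E_{i})_{i\in I}$. By Theorem \ref{thm: two factors} and induction, $M_{S}$ is weakly exact for every finite nonempty $S\subset I$. Let $\pi$ be a representation of $M\otimes C$ that is normal on $M$ and vanishes on $M\otimes J$. Applying \eqref{eqn: goal} to its restriction to $M_{S}\otimes C$, we get
\[\|\pi((F_{S}\otimes\id)(y))\|\leqslant\|(F_{S}\otimes\id)(\dot{y})\|_{M_{S}\otimes(C/J)}\leqslant\|\dot{y}\|_{M\otimes(C/J)},\qquad y\in M\odot C.\]
Each $x\in M_{\alg}$ is fixed by $F_{S}$ for all large $S$. So Lemma \ref{lem: approx} applies to the net $(F_{S})$ and gives \eqref{eqn: goal} for $M$.
\end{proof}

\begin{rem}
Lemmas \ref{lem: isometries} and \ref{lem: words} do not use normality, and the argument also proves Dykema's theorem \cite{Dyk04} for a reduced amalgamated free product $A=A_{1}*_{D}A_{2}$ of unital exact C$^{*}$-algebras. Take for $\pi$ a faithful representation of $(A\otimes C)/(A\otimes J)$. Replace $L^{2}M$ by the interior tensor product of the free product Hilbert $D$-module with a faithful representation of $D$, and use the canonical expectations $A\to A_{k}$ in place of $F_{k}$. In Lemma \ref{lem: factors}, the factorization then comes from exactness of $A_{i}$. Lemma \ref{lem: approx} is not needed, because the algebraic free product is norm dense in $A$ and one can let $r\to1$ in \eqref{eqn: multiplier} in norm.
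\end{rem}

\end{document}
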